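\documentclass[leqno,11pt]{amsart}
\usepackage{amssymb,amsthm,mathtools}
\usepackage[margin=1.2in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{question}{Question}

\newcommand{\I}{\mathcal I}
\newcommand{\J}{\mathcal J}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\HH}{\mathcal H}
\newcommand{\U}{\mathcal U}
\newcommand{\B}{\mathbb B}
\newcommand{\A}{\mathbb A}
\newcommand{\PP}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\FF}{\mathsf{FF}}
\newcommand{\fil}{\mathrm{fil}}
\newcommand{\spl}{\mathrm{spl}}
\newcommand{\Sum}{\mathrm{Sum}}
\newcommand{\CH}{\mathsf{CH}}
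\newcommand{\mfi}{\mathfrak i}
\newcommand{\cc}{\mathfrak c}
\newcommand{\res}{\mathord{\upharpoonright}}
\newcommand{\forces}{\Vdash}

\begin{document}

\title{The Existence and Size of Selective Independent Families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that there may be a selective independent family without there being one of size $\mfi$. In fact, under $\mfi=\aleph_1<\cc=\aleph_2$ the set of sizes of selective independent families can be any subset of $\{\aleph_1,\aleph_2\}$, and each possibility is consistent both with a Ramsey ultrafilter and with the absence of $P$-points. We also prove that selective independent families exist in the Silver model and do not exist in the random model. This answers questions of Fischer and Switzer. The main tool is a limit theorem for non-meager $P$-filters in countable support iterations.
\end{abstract}

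\maketitle

\section{Introduction}

For a family $\I$ of subsets of $\omega$ let $\FF(\I)$ be the set of finite partial functions from $\I$ to $2$. Each $h\in\FF(\I)$ determines a \emph{Boolean combination} $\I^h$, the intersection of the sets $A$ with $h(A)=0$ and the complements of those with $h(A)=1$. The family is \emph{independent} if its Boolean combinations are infinite, and $\mfi$ is the least size of a maximal independent family. An independent family is \emph{densely maximal} if for all $X\subseteq\omega$ and $h\in\FF(\I)$ there is $h'\supseteq h$ with $\I^{h'}\subseteq^*X$ or $\I^{h'}\subseteq^*\omega\setminus X$. The sets $X$ for which the first alternative can be achieved for every $h$ form the \emph{density filter} $\fil(\I)$. A densely maximal family is \emph{selective} if its density filter is Ramsey.

Selective independent families go back to Shelah's model of $\mfi<\mathfrak u$ \cite{Sh92}. They survive many proper forcing notions and have become the standard means of keeping $\mfi$ small, see \cite{CFG,CFGS,FS1}. Shelah constructed them under $\CH$. Fischer and Switzer \cite{FS2} obtained them from $\mathfrak p=\cc$, and added them generically in other sizes by iterating Mathias forcing. The main question left open there is whether a selective independent family always exists and, if one does, whether there must be one of size $\mfi$ \cite[Question 1]{FS2}.

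The first half of this question has a negative answer for reasons that concern filters alone. There may be no $Q$-filters \cite{Mi}, a fact whose relevance was noted by Perron \cite{Pe}, and there may be no $P$-filters with ccc quotient \cite{FSZ}. Such arguments remove all selective independent families and all Ramsey ultrafilters together. They say nothing about the second half, or about whether a small maximal independent family can be improved to a selective one. Our main theorem settles these problems.

\begin{theorem}[see Theorem \ref{main} below]\label{introA}
Let $S$ be any subset of $\{\aleph_1,\aleph_2\}$. It is consistent that $\mfi=\aleph_1<\cc=\aleph_2$ and $S$ is the set of sizes of selective independent families. In addition one can require either that there is a Ramsey ultrafilter generated by $\aleph_1$ sets, or that there are no $P$-points.
\end{theorem}

For $S=\{\aleph_2\}$ there is a selective independent family but none of size $\mfi$. The case $S=\emptyset$ shows that even $\mfi=\mathfrak u=\aleph_1$, together with a Ramsey ultrafilter, does not yield a selective independent family.

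Fischer and Switzer also asked about the Silver model \cite[Question 3]{FS1}. By Chodounsk\'y and Guzm\'an \cite{CG} this model has no $P$-points, and rapid filters cannot be extended to $P$-measures in a related Silver extension \cite{BCM}. Selective independent families behave in the opposite way.

\begin{theorem}[see Theorems \ref{silver} and \ref{random} below]\label{introB}
In the Silver model, and in the side-by-side Silver models with arbitrarily large continuum, every Ramsey ultrafilter of the ground model generates the density filter of a selective independent family. In the random model there are no selective independent families.
\end{theorem}

Earlier constructions enlarge an independent family and its density filter together. We fix a Ramsey ultrafilter $\U$ of the ground model, never enlarge it, and let the quotient $P(\omega)/\U$ grow into a Cohen algebra. This is possible because along a countable support iteration the quotients take direct limits, up to density. That is a consequence of a limit theorem for arbitrary non-meager $P$-filters, Theorem \ref{limit}. The same theorem lets us preserve a witness to $\mfi=\aleph_1$ which is far from selective, while the unwanted selective families are destroyed. The plan of protecting some filters and destroying the rest comes from Shelah's models with a unique Ramsey ultrafilter and a unique $P$-point \cite[VI.5, XVIII.4]{Sh98}.

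Section 2 collects facts about filters. Section 3 contains the limit theorem and Section 4 introduces the iterands. Theorem \ref{introA} is proved in Section 5. In Section 6 we prove Theorem \ref{introB}, and give short positive answers to the remaining two questions of \cite{FS2}. We end with open problems. For background see \cite{BJ,Bl}, and for proper iterations see \cite{Ab,Sh98}.

\section{Preliminaries}

Filters are proper filters on $\omega$ containing the cofinite sets. A set is \emph{$\F$-null} if its complement belongs to $\F$, and \emph{$\F$-positive} otherwise. We write $\B(\F)$ for the algebra $P(\omega)$ modulo the $\F$-null sets, and call $\F$ \emph{ccc} if this algebra is ccc. An \emph{increasing} function is a strictly increasing $f\in\omega^\omega$ with $f(0)>0$.

A filter is a \emph{$P$-filter} if it contains a pseudointersection of each of its countable subsets. It is a \emph{$Q$-filter} if for every partition of $\omega$ into finite sets it has a member meeting each piece at most once. Equivalently, for every increasing $f$ it has an \emph{$f$-sparse} member $A$, meaning that $f(a)<a'$ whenever $a<a'$ are in $A$ \cite[Lemma 3.7]{CFGS}. A filter with both properties is \emph{Ramsey}. By Talagrand's theorem, a filter is non-meager if and only if for every partition of $\omega$ into finite intervals some member misses infinitely many of the intervals, see \cite[Section 4.1]{BJ}. So $Q$-filters are non-meager.

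\begin{definition}
An indexed family $\I$ is a \emph{basis modulo $\F$} if every $\I^h$ is $\F$-positive and every $\F$-positive set contains some $\I^h$ modulo $\F$. We say that $\F$ has \emph{type $\kappa$} if there is such a basis of size $\kappa$.
\end{definition}

The filters of type $0$ are the ultrafilters. If $\F$ has infinite type $\kappa$, then $\B(\F)$ has a dense free subalgebra on $\kappa$ generators. It is therefore ccc, and has density $\kappa$ below every nonzero element.

\begin{lemma}\label{realize}\hfil
\begin{enumerate}
\item A densely maximal family $\I$ is a basis modulo $\fil(\I)$.
\item If $\F$ has type $\kappa\geq\aleph_1$ and is generated by at most $\kappa$ sets, then $\F=\fil(\I)$ for a densely maximal independent family $\I$ of size $\kappa$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Clearly $\omega\setminus\I^h\notin\fil(\I)$. If $X$ is positive, there is an $h$ with no extension $h'$ satisfying $\I^{h'}\subseteq^*\omega\setminus X$. By dense maximality some $\I^{h'}$ is almost contained in $X$.

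(2) Let $\{A_\xi\mid\xi<\kappa\}$ be a filter base for $\F$. Divide a basis modulo $\F$ into $\kappa$ infinite pieces, and intersect each member of the $\xi$-th piece with $A_\xi$. The resulting family $\I$ is still a basis modulo $\F$, so it is independent. For all $h$ and $A\in\F$ there is now an $h'\supseteq h$ with $\I^{h'}\subseteq A$. Hence $\F\subseteq\fil(\I)$, and every positive set literally contains a Boolean combination. Applied to the complement of a set outside $\F$, this gives $\fil(\I)\subseteq\F$. Given $X$ and $h$, one of $\I^h\cap X$ and $\I^h\setminus X$ is positive and so contains some $\I^{h'}$. Independence implies $h'\supseteq h$, so $\I$ is densely maximal.
\end{proof}

\begin{definition}
Sets $A,B\subseteq\omega$ are \emph{$f$-apart} if $f(\min\{a,b\})<\max\{a,b\}$ for all $a\in A$ and $b\in B$. Filters $\F$ and $\G$ are \emph{orthogonal}, written $\F\perp\G$, if for every increasing $f$ there are $f$-apart sets $A\in\F$ and $B\in\G$.
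\end{definition}

This is a convenient way of saying that the filters are not nearly coherent. Orthogonal filters are non-meager: given an interval partition and a fast enough $f$, no interval meets both of two $f$-apart sets.

Call a forcing notion, or its extension, \emph{good} if it is proper and $\omega^\omega$-bounding. Countable support iterations of good forcing notions are good \cite{Ab}. A filter $\F\in V$ and the filter it generates in an extension $W$ will be denoted by the same letter. Thus $\B(\F)^V$ is a subalgebra of $\B(\F)^W$. In a good extension every function is dominated by an old function, and every countable set of old sets is covered by an old countable set. So the $P$-property, the $Q$-property, non-meagerness and orthogonality all persist.

A \emph{collapsing map} is a nondecreasing surjection $\pi\colon\omega\to\omega$. The filter generated by $\{\pi[A]\mid A\in\F\}$ is denoted $\pi(\F)$.

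\begin{lemma}\label{coherent}
Work in $V$ or in a good extension of $V$, and suppose $\F\not\perp\HH$.
\begin{enumerate}
\item There is a collapsing map $\pi\in V$ such that $\pi[A]\cap\pi[B]\neq\emptyset$ for all $A\in\F$ and $B\in\HH$.
\item Suppose $\F$ and $\HH$ have types $\kappa$ and $\lambda$, each zero or infinite. If $\F$ is Ramsey, and $\HH$ is Ramsey or a $P$-point, then $\kappa=\lambda$.
\item If $\F$ and $\HH$ are Ramsey ultrafilters, then they are isomorphic.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Take $f\in V$ witnessing non-orthogonality, and put $m_0=0$ and $m_{i+1}=f(m_i)$. Points in distinct non-adjacent intervals $[m_i,m_{i+1})$ are $f$-apart. Let $\pi_0,\pi_1$ collapse these intervals in adjacent pairs, in the two possible ways. If $\pi_e[A_e]\cap\pi_e[B_e]=\emptyset$ with $A_e\in\F$ and $B_e\in\HH$ for both $e<2$, then $A_0\cap A_1$ and $B_0\cap B_1$ are $f$-apart. So one of the two maps works.

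(2) The filters $\F'=\pi(\F)$ and $\HH'=\pi(\HH)$ are $P$-filters of types $\kappa$ and $\lambda$. This is because $\pi$ is injective on a member of any Ramsey filter, and maps ultrafilters to ultrafilters. By (1) their union generates a filter $\G$. Choose a family of $\HH'$-null sets which is maximal among those forming an antichain in $\B(\F')$. It is countable, so some $C\in\HH'$ is almost disjoint from all its members. By maximality every $\HH'$-null subset of $C$ is $\F'$-null. Hence $\G$ is generated by $\F'\cup\{C\}$, and $\B(\G)$ is isomorphic to the part of $\B(\F')$ below $C$. Symmetrically, it is isomorphic to a relative algebra of $\B(\HH')$. Comparing densities gives $\kappa=\lambda$.

(3) In this case $\F\cong\pi(\F)=\pi(\HH)\cong\HH$.
\end{proof}

We use three games of length $\omega$. They are well known, see \cite{La96,Ei,Sh98}, but we include a proof of what we need.

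\begin{lemma}\label{games}
Player I has no winning strategy in any of the following games.
\begin{enumerate}
\item $\F$ is Ramsey. In round $n$, I plays $A_n\in\F$ and II plays $k_n\in A_n$. II wins if $\{k_n\mid n<\omega\}\in\F$.
\item $\F$ is a non-meager $P$-filter. In round $n$, I plays $A_n\in\F$ and II plays a finite $a_n\subseteq A_n$. II wins if $\bigcup_na_n\in\F$.
\item $\F$ and $\G$ are orthogonal $P$-filters. In round $n$, I plays $A_n\in\F$, II plays a finite $a_n\subseteq A_n$, I plays $B_n\in\G$, and II plays a finite $b_n\subseteq B_n$. II wins if $\bigcup_na_n\in\F$ and $\bigcup_nb_n\in\G$.
\end{enumerate}
\end{lemma}

\begin{proof}
A strategy for I uses only countably many sets. Let $A\in\F$ be a pseudointersection of the possible moves $A_n$, and in (3) let $B\in\G$ be one for the possible moves $B_n$. Choose an increasing $f$ with the following property: whenever II has made at most $m$ moves, all within $[0,m]$, the strategy's reply contains $A\setminus f(m)$, respectively $B\setminus f(m)$.

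We may assume $\min A\geq f(0)$. In (1) shrink $A$ to an $f$-sparse member of $\F$, and let II enumerate it. In (2) use non-meagerness to shrink $A$ to a union of nonempty finite blocks $a_n$ with $f(\max a_n)\leq\min a_{n+1}$, and let II play these. In (3) shrink $A$ and $B$ to be $f$-apart with $\min A<\min B$, and let II play the alternating maximal runs of elements of $A$ and of $B$ in $A\cup B$. By the choice of $f$ all these moves are legal, and II wins.
\end{proof}

\begin{corollary}\label{diagonal}
If $\F$ is a non-meager $P$-filter and $B_j\in\F$ for $j<\omega$, then there is $C\in\F$ such that $C\setminus j\subseteq B_j$ for infinitely many $j$.
\end{corollary}

\begin{proof}
In round $n$ of game (2), let I choose $j_n>j_{n-1}$ above all earlier moves of II and play $\bigcap_{i\leq n}B_{j_i}$. Take $C=\bigcup_na_n$ from a play won by II.
\end{proof}

\section{A Limit Theorem for Non-Meager $P$-Filters}

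For non-selective families it is not enough to keep track of single reals along an iteration. We keep track of compact sets of reals instead.

A \emph{complex} is a nonempty $K\subseteq[\omega]^{<\omega}$ closed under subsets. We write $[K]$ for the compact set of all $X\subseteq\omega$ whose finite subsets all lie in $K$. The \emph{link} of $a\in K$ is the complex $K_a=\{b\mid a\cup b\in K\}$. We call $K$ \emph{$\F$-small} if $[K]\cap\F=\emptyset$. Since $[K]$ is closed under subsets, this is absolute between models containing $K$ and a fixed base of $\F$. An inclusion of $[K]$ in a Borel set is $\Pi^1_1$ in the codes, so it is absolute as well.

\begin{definition}
Let $\F\in V$. An extension $W$ of $V$ is \emph{$\F$-covering} if, in $W$, for every $\F$-small complex $K$ the set $[K]$ is covered by countably many sets $[L]$ with $L\in V$ an $\F$-small complex. A forcing notion is \emph{$\F$-covering} if all its extensions are.
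\end{definition}

By absoluteness, an $\F$-covering extension of an $\F$-covering extension is $\F$-covering.

\begin{lemma}\label{prune}
Let $\mathcal L$ be a family of complexes. If $[K]$ is not covered by countably many sets $[L]$ with $L\in\mathcal L$, then there is a complex $K'\subseteq K$ no link of which is contained in a member of $\mathcal L$.
\end{lemma}

\begin{proof}
Let $K'$ consist of the $a\in K$ for which $[K_a]$ has no such cover. This is a complex, and for $a\in K'$ we have
\[
[K_a]\subseteq[K'_a]\cup\bigcup_{b\in K\setminus K'}[K_b].
\]
Indeed, if $X\in[K_a]\setminus[K'_a]$, then $b=a\cup c\in K\setminus K'$ for some finite $c\subseteq X$, and $X\in[K_b]$. So $K'_a$ cannot be contained in a member of $\mathcal L$.
\end{proof}

For the rest of the section fix a non-meager $P$-filter $\F\in V$ and a countable support iteration $\langle\PP_\alpha,\dot\Q_\alpha\mid\alpha<\delta\rangle$ of good forcing notions. We write $G_\alpha$ for the generic filter on $\PP_\alpha$ and $V_\alpha$ for $V[G_\alpha]$. The proof of the next theorem is modelled on the preservation theorem for $P$-points of Blass and Shelah \cite{BS}. No assumption is made about the effect of the iterands on $\F$.

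\begin{theorem}\label{limit}
Let $\delta$ be a limit ordinal. In $V_\delta$, for every $\F$-small complex $K$ the set $[K]$ is covered by countably many sets $[L]$, where $L$ is an $\F$-small complex in $\bigcup_{\alpha<\delta}V_\alpha$.
\end{theorem}

\begin{proof}
No new reals appear at stages of uncountable cofinality, so we may fix $0=\alpha_0<\alpha_1<\cdots$ cofinal in $\delta$. Suppose the theorem fails. By Lemma \ref{prune} some $p\in\PP_\delta$ forces that $\dot K$ is an $\F$-small complex, no link of which is contained in an $\F$-small complex from $\bigcup_{\alpha<\delta}V_\alpha$. For $\alpha<\delta$ and $r\leq p$ with $r\res\alpha\in G_\alpha$, define in $V_\alpha$ the complex
\[
K^\alpha(r)=\{b\mid \text{some $r'\leq r$ with $r'\res\alpha\in G_\alpha$ forces $b\in\dot K$}\}.
\]
Here forcing refers to $\PP_\delta$ over $V$.

\begin{claim}\label{claim}
If such an $r$ forces $a\in\dot K$, then $a\cup B\in[K^\alpha(r)]$ for some $B\in\F\cap V$.
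\end{claim}

\begin{proof}[Proof of Claim \ref{claim}]
Extend $G_\alpha$ to a generic $G_\delta$ containing $r$, and let $K$ be the value of $\dot K$. Then $K\subseteq K^\alpha(r)$. So $K_a$ is contained in the complex $K^\alpha(r)_a\in V_\alpha$, which therefore is not $\F$-small.
\end{proof}

Let $N$ be a countable elementary submodel of a large $H(\theta)$ containing all these objects. By the claim there is $Z_0\in\F\cap N\cap[K^0(p)]$. Choose a pseudointersection $A\in\F$ of $\F\cap N$ with $A\subseteq Z_0$. We will force $A\in[\dot K]$.

We construct $(N,\PP_{\alpha_n})$-generic conditions $q_n$ with $q_{n+1}\res\alpha_n=q_n$, and $\PP_{\alpha_n}$-names $\dot p_n$, such that $q_n$ forces:
\begin{enumerate}
\item $\dot p_n\in\PP_\delta\cap N$, $\dot p_n\res\alpha_n\in\dot G_{\alpha_n}$, and $\dot p_n\leq\dot p_{n-1}$ if $n>0$;
\item there is $Z\in\F\cap N$ with $A\subseteq Z\in[K^{\alpha_n}(\dot p_n)]$;
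\item $\dot p_n$ forces $A\cap n\in\dot K$.
\end{enumerate}
Start with $p_0=p$. Given $q_n$ and $\dot p_n$, write $\alpha=\alpha_n$ and $\beta=\alpha_{n+1}$. Work in $V[G_\alpha]$ with $q_n\in G_\alpha$, and fix $Z$ as in (2).

Let $j<\omega$. By (2) there is $r\leq p_n$ with $r\res\alpha\in G_\alpha$ which forces $Z\cap j\in\dot K$. By the claim at $\beta$, densely many $s\leq r\res\beta$ force $(Z\cap j)\cup B\in[K^\beta(r)]$ for some specific $B\in\F\cap V$. Pick such $s$ and $B=B_j$ with $s\res\alpha\in G_\alpha$, and let $r_j$ be $s$ followed by $r\res[\beta,\delta)$. When $s\in G_\beta$ we have $K^\beta(r_j)=K^\beta(r)$, since the part below $\beta$ of any witness $r'$ can be strengthened within $G_\beta$ to extend $s$. Thus $r_j\leq p_n$, $r_j\res\alpha\in G_\alpha$, and
\[
r_j\forces Z\cap j\in\dot K,\qquad r_j\res\beta\forces (Z\cap j)\cup B_j\in[K^\beta(r_j)].
\]

These requirements do not mention $A$, so by elementarity we can take $\langle r_j,B_j\mid j<\omega\rangle$ in $N[G_\alpha]$. In $V_\alpha$ the filter $\F$ is still a non-meager $P$-filter. By Corollary \ref{diagonal} there is $C\in\F\cap V\cap N[G_\alpha]$ with $C\setminus j\subseteq B_j$ for infinitely many $j$. As $q_n$ is generic, $C$ and all $r_j$ and $B_j$ belong to $N$. In particular $A\subseteq^*C$, so we can choose $j>n$ with $A\setminus j\subseteq C\setminus j\subseteq B_j$. Then
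\[
A\subseteq(Z\cap j)\cup B_j\in\F\cap N.
\]
Let $\dot p_{n+1}$ name this $r_j$. The properness extension lemma \cite{Ab} gives an $(N,\PP_\beta)$-generic $q_{n+1}$ with $q_{n+1}\res\alpha=q_n$ which forces $\dot p_{n+1}\res\beta\in\dot G_\beta$. Now (1)--(3) hold at $n+1$.

As in the proof of the preservation of properness, (1) implies that $q=\bigcup_nq_n$ forces $\dot p_n\in\dot G_\delta$ for all $n$. So $q$ forces both $p\in\dot G_\delta$ and $A\in[\dot K]$, contradicting the smallness of $\dot K$.
\end{proof}

\begin{corollary}\label{iteration}\hfil
\begin{enumerate}
\item If every iterand is forced to be $\F$-covering, then $\PP_\delta$ is $\F$-covering.
\item If $\F$ is Ramsey and $W$ is an $\F$-covering extension of $V$, then $\B(\F)^V$ is dense in $\B(\F)^W$.
\item If $\F$ is Ramsey and $\delta$ is a limit, then $\bigcup_{\alpha<\delta}\B(\F)^{V_\alpha}$ is dense in $\B(\F)^{V_\delta}$.
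\end{enumerate}
\end{corollary}

\begin{proof}
Item (1) follows by induction on $\delta$. For the others, we first show that if $\F$ is Ramsey and $L$ is $\F$-small, then $[L]\subseteq\bigcup_nP(Z_n)$ for some sets $Z_n\notin\F$. If not, apply Lemma \ref{prune} to the family $\{[Z]^{<\omega}\mid Z\notin\F\}$. We get $L'\subseteq L$ with $\{k\mid a\cup\{k\}\in L'\}\in\F$ for all $a\in L'$. Let I play these sets in game (1), with $a$ the set of previous moves of II. A play won by II yields a member of $\F\cap[L]$, a contradiction.

Now let $X$ be a positive set of the final model. The complex $[\omega\setminus X]^{<\omega}$ is $\F$-small, so $\omega\setminus X\in[L]$ for an $\F$-small $L$ from an earlier model. Apply the previous paragraph in that model. By absoluteness $\omega\setminus X\subseteq Z$ for some $Z\notin\F$ of the earlier model, and $\omega\setminus Z$ is the required positive subset of $X$.
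\end{proof}

Item (3) should be compared with \cite[Lemma 3.2]{Sh92} and \cite[Theorem 3.8]{FS1}, where a fixed dense set from the ground model is preserved. We need the algebras to be allowed to grow, and we need (1) for a filter which is not Ramsey.

\section{Destroying and Splitting a Filter}

Both of our iterands are tree forcings of the kind used in \cite[VI.5, XVIII.4]{Sh98}. For each $k$ fix a nonempty finite set $\Sigma_k$ and a function $\|\cdot\|_k$ from its nonempty subsets to $\omega$, with $\|\Sigma_k\|_k=k$. Consider nonempty trees $T\subseteq\bigcup_m\prod_{k<m}\Sigma_k$ without terminal nodes. Write $T(m)$ for the set of nodes of length $m$ and $T^t$ for the tree of nodes comparable with $t$. Put
\[
\nu_T(k)=\min_{t\in T(k)}\|\{\sigma\in\Sigma_k\mid t^\frown\sigma\in T\}\|_k .
\]

\begin{definition}
Let $\G$ be a non-meager $P$-filter. The forcing $\Q(\G)$ consists of the trees $T$ with $\{k\mid\nu_T(k)\geq n\}\in\G$ for every $n$, ordered by inclusion. Its generic branch is denoted $g$.
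\end{definition}

If $T$ is a condition then so is each $T^t$. Given conditions $R_t\leq T^t$ for $t\in T(m)$, their union is a condition with the same $m$-th level as $T$, and the $R_t$ are predense below it. A \emph{fusion sequence} consists of conditions $T_0\geq T_1\geq\cdots$ and numbers $0=m_0<m_1<\cdots$ with $T_{n+1}(m_n)=T_n(m_n)$. Its limit $T_\omega=\bigcap_nT_n$ agrees with $T_n$ up to level $m_n$. Hence $\nu_{T_\omega}(k)=\nu_{T_n}(k)$ for $k<m_n$.

\begin{lemma}\label{trees}
$\Q(\G)$ is good, and it is $\F$-covering for every $P$-filter $\F\perp\G$.
\end{lemma}

\begin{proof}
Let $N$ be a countable elementary submodel containing the forcing and a condition $T_0$. Let $D_n$, $n<\omega$, list the dense open sets in $N$. We describe a strategy for I in game (2) for $\G$. Given $T_n\in N$ and $m_n$, choose $R_t\leq T_n^t$ in $D_n\cap N$ for each $t\in T_n(m_n)$, let $T_{n+1}=\bigcup_tR_t$, and play $\{k\mid\nu_{T_{n+1}}(k)\geq n\}$. After II answers with $b_n$, choose $m_{n+1}>m_n$ above $b_n$. In a play won by II we have $\nu_{T_\omega}\geq n$ on $\bigcup_{i\geq n}b_i\in\G$, so $T_\omega$ is a condition. For each $n$ a finite subset of $D_n\cap N$ is predense below it. This gives both properness and the bounding property.

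Suppose the forcing is not $\F$-covering. By Lemma \ref{prune} some $T_0$ forces that $\dot K$ is an $\F$-small complex with no link contained in an old $\F$-small complex. If $R\leq T_0$ forces $a\in\dot K$, it forces that $\dot K_a$ is contained in the old complex
\[
L(R,a)=\{b\mid\text{some $R'\leq R$ forces $a\cup b\in\dot K$}\}.
\]
So $[L(R,a)]$ meets $\F$.

Now use game (3). At the start of round $n$ we have $T_n$ forcing $a=\bigcup_{i<n}a_i\in\dot K$. Player I plays a set $A_n\in\F$ lying in $[L(T_n^t,a)]$ for each of the finitely many $t\in T_n(m_n)$. After II answers with $a_n$, choose $R_t\leq T_n^t$ forcing $a\cup a_n\in\dot K$, and let $T_{n+1}=\bigcup_tR_t$. The second half of the round is played as in the first paragraph. In a play won by II, the tree $T_\omega$ is a condition which forces that $\bigcup_na_n\in\F$ belongs to $[\dot K]$. This is a contradiction.
\end{proof}

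\subsection{Destroying a Filter}

Let $\Sigma_k$ be the set of sequences of length $k$ with entries in ${}^k2$. Let $\|E\|_k$ be the largest $j\leq k$ such that every sequence of length $j$ with entries in ${}^k2$ is an initial segment of a member of $E$. We write $\mathbb D(\G)$ for this instance of $\Q(\G)$. The next proof adapts an argument of Frankiewicz, Shelah and Zbierski \cite[Lemma 2.5]{FSZ}, given there for a different forcing.

\begin{lemma}\label{destroy}
Let $g$ be $\mathbb D(\G)$-generic over $V$. Let $W\supseteq V[g]$ be an extension in which $\omega_1$ is preserved and $V\cap\omega^\omega$ is dominating. Then in $W$ no ccc $P$-filter extends $\G$.
\end{lemma}

\begin{proof}
For $n<\omega$ and $z\in2^\omega\cap V$ put $E_{n,z}=\{k>n\mid g(k)(n)=z\res k\}$. We first show that for each such $z$ and each increasing $f\in V$,
\begin{equation}\label{cover}
\bigcup_{n<\omega}\bigl(E_{n,z}\setminus f(n)\bigr)\in\G.
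\end{equation}
Given a condition $T$, let $j(k)$ be the largest $n$ with $n<\nu_T(k)$ and $f(n)\leq k$. The function $j$ is defined on a set $D\in\G$ and tends to infinity along $\G$. At every node of length $k\in D$, keep only the successors $\sigma$ with $\sigma(j(k))=z\res k$. The remaining set of successors is nonempty and has norm at least $j(k)$. So we obtain a condition, and it forces that $D$ is contained in the set in \eqref{cover}.

Suppose $\HH\supseteq\G$ is a ccc $P$-filter in $W$. For fixed $n$ the sets $E_{n,z}$ are pairwise almost disjoint, so only countably many are $\HH$-positive. Thus there is $z\in 2^\omega\cap V$ for which every $E_{n,z}$ is $\HH$-null. Take $A\in\HH$ almost disjoint from all these sets, and an increasing $f\in V$ with $A\cap E_{n,z}\subseteq f(n)$ for all $n$. Then $A$ is disjoint from the set in \eqref{cover}, a contradiction.
\end{proof}

\subsection{Splitting a Filter in Two}

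Now let $\Sigma_k=2$, where $\|2\|_k=k$ and singletons have norm $0$. We write $\mathbb S(\G)$ for this instance. Let $\spl(T)$ be the set of $k$ such that all nodes in $T(k)$ split. Then $T$ is a condition exactly when $\spl(T)\in\G$.

\begin{lemma}\label{split}
Let $\G$ be Ramsey and let $\I$ be a basis modulo $\G$. Then $\mathbb S(\G)$ forces that $\I\cup\{g^{-1}(1)\}$ is a basis modulo $\G$.
\end{lemma}

\begin{proof}
If $Z\in V$ is positive and $A\in\G\cap V$, then $Z\cap A$ meets $\spl(T)$ for every condition $T$. By genericity $Z\cap g^{-1}(i)$ is positive for both $i<2$. It remains to show that every positive set of the extension contains a set of this form.

Let $T_0$ force that $\dot X$ is positive. In round $n$ of game (1), let I play $\spl(T_n)\setminus m_n$. When II answers $k_n$, put $m_{n+1}=k_n+1$. Obtain $T_{n+1}$ by shrinking $T_n$ above each node of length $m_{n+1}$ so as to decide whether $k_n\in\dot X$. A play won by II gives a condition $T\leq T_0$ and a set $A\in\G$ with $A\subseteq\spl(T)$, such that $T^t$ decides $k\in\dot X$ whenever $k\in A$ and $t\in T(k+1)$. For $i<2$ put
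\[
W_i=\{t\in T\mid |t|\in A\text{ and }T^{t^\frown i}\forces|t|\in\dot X\},
\]
and let $\dot X_i$ name $\{k\mid g\res k\in W_i\}$. Then $T$ forces
\[
\dot X\cap A=(\dot X_0\cap g^{-1}(0))\cup(\dot X_1\cap g^{-1}(1)).
\]
So we can fix $i<2$ and $R_0\leq T$ forcing that $\dot X_i$ is positive.

For $R\leq R_0$ let $Z(R)=\{k\mid R(k)\subseteq W_i\}$. Since $R$ forces $Z(R)\cap g^{-1}(i)\subseteq\dot X$, we are done if some $Z(R)$ is positive. Suppose all are null, and build a new fusion sequence from $R_0$ using game (1). In round $n$ let I play
\[
\spl(R_n)\setminus\Bigl(m_n\cup\bigcup_{t\in R_n(m_n)}Z(R_n^t)\Bigr).
\]
When II answers $k_n$, extend each $t\in R_n(m_n)$ to a node $t'\in R_n(k_n)\setminus W_i$. Put $R_{n+1}=\bigcup_tR_n^{t'}$ and $m_{n+1}=k_n+1$. In a play won by II the set $\{k_n\mid n<\omega\}\in\G$ is contained in $\spl(R_\omega)$. So $R_\omega$ is a condition, and it forces that $\dot X_i$ misses this set. This contradicts the choice of $R_0$.
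\end{proof}

\section{Prescribing the Sizes of Selective Independent Families}

\subsection{A Small Family Which Is Far From Selective}

We first construct the witness to $\mfi=\aleph_1$. The use of $F_\sigma$ ideals to keep away from $Q$-filters is borrowed from Laflamme's work on ultrafilters \cite{La89}. We need Mazur's theorem \cite{Ma} that every $F_\sigma$ ideal containing the finite sets has the form $\{X\mid\varphi(X)<\infty\}$ for a lower semicontinuous submeasure $\varphi$. Let $\Sum$ be the $F_\sigma$ ideal of sets $E$ with $\sum_{j\in E}1/(j+1)<\infty$.

\begin{proposition}\label{witness}
Assume $\CH$. There is a non-meager $P$-filter $\F_*$ such that, in $V$ and in every good $\F_*$-covering extension of $V$:
\begin{enumerate}
\item $\F_*$ has type $\aleph_1$;
\item $\F_*$ is orthogonal to every $Q$-filter and to every $P$-point.
\end{enumerate}
\end{proposition}

\begin{proof}
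Let $K_\alpha$, $\pi_\alpha$ and $Y_\alpha$, for $\alpha<\omega_1$, list all complexes, all collapsing maps and all subsets of $\omega$. Let $X_n$ be the set of numbers whose $n$-th binary digit is $1$. No Boolean combination of the $X_n$ belongs to $\Sum$.

We build increasing sequences of $F_\sigma$ ideals $\J_\alpha$ and countable families $\I_\alpha$ so that no Boolean combination of $\I_\alpha$ belongs to $\J_\alpha$. Start with the ideal of finite sets and the empty family, and take unions at limits. A successor stage has two steps.

First, if there is $Y\in[K_\alpha]$ with $Y\cap\I_\alpha^h\notin\J_\alpha$ for all $h$, pick one and let $\J'=\{X\mid X\cap Y\in\J_\alpha\}$. Otherwise let $\J'=\J_\alpha$. In both cases $\J'\supseteq\J_\alpha$ is an $F_\sigma$ ideal containing no $\I_\alpha^h$. Let $\varphi$ be a submeasure for it, and list $\FF(\I_\alpha)$ as $\langle h_i\mid i<\omega\rangle$, with repetitions allowed.

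Second, choose finite sets $a_j$ for $j<\omega$ such that
\[
\max\pi_\alpha[a_j]<\min\pi_\alpha[a_{j+1}],\qquad \varphi(a_j\cap\I_\alpha^{h_i})>j\quad\text{for all }i\leq j,
\]
and each member of the countable family $\J_\alpha\cap\{Y_\beta\mid\beta<\alpha\}$ meets only finitely many $a_j$. This is possible by lower semicontinuity, since removing a member of $\J'$ from $\I_\alpha^h$ leaves a set of infinite submeasure. Write $a^\alpha(E)=\bigcup_{j\in E}a_j$. Let $\J_{\alpha+1}$ be the ideal generated by $\J'$, the set $\omega\setminus a^\alpha(\omega)$, and the sets $a^\alpha(E)$ for $E\in\Sum$. It is generated by a $\sigma$-compact family, so it is $F_\sigma$. Let
\[
\I_{\alpha+1}=\I_\alpha\cup\{a^\alpha(X_n)\mid n<\omega\}.
\]
Every Boolean combination of $\I_{\alpha+1}$ contains a set $\I_\alpha^h\cap a^\alpha(X)$ with $X\notin\Sum$. If this set were in $\J_{\alpha+1}$, it would be contained in $Z\cup a^\alpha(E)$ for some $Z\in\J'$ and $E\in\Sum$. Then $a_j\cap\I_\alpha^h\subseteq Z$ for the infinitely many $j\in X\setminus E$, contradicting $\varphi(Z)<\infty$. So the induction continues.

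Let $\I=\bigcup_\alpha\I_\alpha$, and let $\F_*$ be the filter dual to $\bigcup_\alpha\J_\alpha$. The sets $a^\alpha(\omega)$ witness that $\F_*$ is a $P$-filter. The sets $a^\alpha(\omega\setminus E)$, for infinite $E\in\Sum$, witness that it is non-meager.

Now work in a good $\F_*$-covering extension, possibly $V$ itself, and reinterpret the ideals $\J_\alpha$ by their Borel codes. By $\Pi^1_1$-absoluteness they are still increasing ideals containing no $\I^h$, and $a^\alpha(E)\in\J_{\alpha+1}$ still holds for all $E\in\Sum$. We claim that
\begin{equation}\label{dichotomy}
\text{if $Y\notin\F_*$, then $Y\cap\I^h\in\J_\alpha$ for some $h\in\FF(\I)$ and $\alpha<\omega_1$.}
\end{equation}
Indeed, the covering property applied to $[Y]^{<\omega}$ gives $Y\in[K_\alpha]$ for some $\F_*$-small $K_\alpha$. In the first step of stage $\alpha$ no member of $[K_\alpha]$ was picked, since it would belong to $\F_*$. So in $V$ every member of $[K_\alpha]$ meets some $\I_\alpha^h$ in a set from $\J_\alpha$. As $\I_\alpha$ is countable, this statement is $\Pi^1_1$, and so it applies to $Y$.

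It follows that every $Z\in\J_\beta$, old or new, is $\F_*$-null. Otherwise \eqref{dichotomy} applied to $\omega\setminus Z$ would put some $\I^h$ into one of the ideals. If $X$ is positive, then \eqref{dichotomy} applied to $\omega\setminus X$ now shows that $X$ contains some $\I^h$ modulo $\F_*$. Thus $\I$ is a basis modulo $\F_*$, which proves (1).

For (2) suppose $\HH\not\perp\F_*$. By Lemma \ref{coherent}(1) there is $\pi=\pi_\alpha$ such that $\widehat A=\pi^{-1}[\pi[A]]$ is $\F_*$-positive for every $A\in\HH$.

If $\HH$ is a $Q$-filter, choose $A\in\HH$ meeting each of the disjoint finite sets
\[
\pi^{-1}\bigl[\pi[a^\alpha([2^n,2^{n+1}))]\bigr],\qquad n<\omega,
\]
at most once. Then $\widehat A\cap a^\alpha(\omega)\subseteq a^\alpha(E)$ for a set $E$ with at most one point in each interval $[2^n,2^{n+1})$. So $\widehat A\in\J_{\alpha+1}$ is null, a contradiction.

If $\HH$ is a $P$-point, choose $A\in\HH$ which for each $n$ is almost contained in, or almost disjoint from, the set $D_n=\pi^{-1}[\pi[a^\alpha(X_n)]]$. Then $\widehat A$ has the same property. Modulo $\F_*$ the set $D_n$ equals $a^\alpha(X_n)\in\I$, and $\widehat A$ contains some $\I^h$. This is impossible once $a^\alpha(X_n)\notin\mathrm{dom}(h)$.
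\end{proof}

\subsection{The Iteration}

We can now prove Theorem \ref{introA}. It is convenient to treat ultrafilters as the case of size $0$.

\begin{theorem}\label{main}
Assume $\CH$ and $2^{\aleph_1}=\aleph_2$, and let $S\subseteq\{0,\aleph_1,\aleph_2\}$. There is a good, cardinal preserving extension in which $\mfi=\aleph_1$, $\cc=\aleph_2$, and the following hold.
\begin{enumerate}
\item The set of sizes of selective independent families is $S\setminus\{0\}$.
\item If $0\in S$, there is a Ramsey ultrafilter generated by $\aleph_1$ sets. If $0\notin S$, there are no $P$-points.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix $\F_*$ from Proposition \ref{witness}. Using $\CH$, choose pairwise non-isomorphic Ramsey ultrafilters $\U'$ and $\U_\kappa$ for $\kappa\in S$. By Lemma \ref{coherent}(3) and Proposition \ref{witness}(2), all these filters are pairwise orthogonal. We call $\F_*$ and the $\U_\kappa$ the \emph{protected} filters. Partition $\omega_2$ into a set $E$ of size $\aleph_2$ and sets $E_\kappa$ of size $\kappa$, for $\kappa\in S$.

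Define a countable support iteration of length $\omega_2$ as follows.
\begin{itemize}
\item At $\xi\in E_\kappa$ force with $\mathbb S(\U_\kappa)$, as computed in $V_\xi$.
\item At $\xi\in E$ a bookkeeping function presents a $\subseteq^*$-decreasing $\omega_1$-sequence of infinite sets in $V_\xi$. It generates a $P$-filter $\G$. Force with $\mathbb D(\G)$ if $\G$ is orthogonal to all protected filters, and with $\mathbb D(\U')$ otherwise.
\end{itemize}
By Lemma \ref{trees} the iterands are good. Each has size at most the continuum of its stage and adds a real. By the standard facts about such iterations \cite{Ab}, $\CH$ holds in the intermediate models, $\PP_{\omega_2}$ is good and $\aleph_2$-cc, and it forces $\cc=\aleph_2$. Every $\omega_1$-sequence of reals of the final model lies in an intermediate model. Since $2^{\aleph_1}=\aleph_2$, we can arrange that each decreasing such sequence is presented at some stage.

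Every iterand has the form $\Q(\G)$ with $\G\perp\F_*$. By Lemma \ref{trees} and Corollary \ref{iteration}(1), the final model is an $\F_*$-covering extension. There $\F_*$ has type $\aleph_1$ and is generated by $\aleph_1$ sets. Lemma \ref{realize}(2) gives $\mfi=\aleph_1$.

Let $\kappa\in S$, and let $g_\xi$ be the generic branch added at stage $\xi$. By induction on $\alpha\leq\omega_2$,
\[
\{g_\xi^{-1}(1)\mid\xi\in E_\kappa\cap\alpha\}\text{ is a basis modulo $\U_\kappa$ in $V_\alpha$.}
\]
For $\alpha=0$ this says that $\U_\kappa$ is an ultrafilter. The step from $\xi$ to $\xi+1$ is Lemma \ref{split} when $\xi\in E_\kappa$. At all other steps the iterand is $\U_\kappa$-covering by Lemma \ref{trees}, and we use Corollary \ref{iteration}(2). Limit steps follow from Corollary \ref{iteration}(3). Thus in the final model $\U_\kappa$ is a Ramsey filter of type $\kappa$ generated by $\aleph_1$ sets. For $\kappa=0$ it is a Ramsey ultrafilter. For $\kappa>0$ it is the density filter of a selective independent family of size $\kappa$, by Lemma \ref{realize}(2).

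\begin{claim}\label{classification}
In the final model no ccc $P$-filter is orthogonal to all the protected filters.
\end{claim}

\begin{proof}[Proof of Claim \ref{classification}]
Suppose $\HH$ is a counterexample. For each increasing $f\in V$ choose $A_f\in\HH$ which is $f$-apart from some member of each protected filter. These members can be taken from $V$. As there are only $\aleph_1$ such $f$, there is a $\subseteq^*$-decreasing $\omega_1$-sequence in $\HH$ generating a filter $\G$ which contains every $A_f$. This sequence is presented at some stage $\xi$. In $V_\xi$ the filter $\G$ is orthogonal to the protected filters, as witnessed by final segments of the sets in the sequence. So we forced with $\mathbb D(\G)$ at stage $\xi$. This contradicts Lemma \ref{destroy}, applied over $V_\xi$.
\end{proof}

Finally, let $\HH$ be either the density filter of a selective independent family of size $\lambda$, or a $P$-point, in which case put $\lambda=0$. Then $\HH$ is a ccc $P$-filter of type $\lambda$, using Lemma \ref{realize}(1). It is orthogonal to $\F_*$ by Proposition \ref{witness}(2). By the claim, $\HH\not\perp\U_\kappa$ for some $\kappa\in S$. Lemma \ref{coherent}(2) gives $\lambda=\kappa\in S$, which completes the proof of (1) and (2).
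\end{proof}

\section{Selective Independent Families in the Classical Models}

\subsection{Silver Models}

For $\lambda\geq1$ let $\mathbb V_\lambda$ be the countable support product of $\lambda$ copies of Silver forcing. Its conditions are the countable partial functions $q$ from $\lambda\times\omega$ to $2$ which leave infinitely many points of each column $\{\xi\}\times\omega$ unassigned. This forcing is good. Let $x\colon\lambda\times\omega\to2$ be the generic function. For finite $\gamma\subseteq\lambda\times\omega$ let $x+\gamma$ be the result of changing the values of $x$ on $\gamma$. This function is also generic, and $V[x+\gamma]=V[x]$. We write $\dot X[x]$ for the value of a name.

\begin{lemma}\label{flips}
Let $\F$ be Ramsey and suppose $q\in\mathbb V_\lambda$ forces that $\dot X$ is $\F$-positive. There are $r\leq q$, a finite set $e$ disjoint from $\mathrm{dom}(r)$, and an $\F$-positive $Z\in V$ such that
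\[
r\forces Z\subseteq\bigcup_{\gamma\subseteq e}\dot X[\dot x+\gamma].
\]
\end{lemma}

\begin{proof}
Let $Z(r,e)$ be the set of numbers which $r$ forces into this union. Suppose all these sets are null, and play game (1) as follows. In round $n$ we have $q_n$ and a finite $e_n$ disjoint from its domain, starting with $q_0=q$. Player I plays $\omega\setminus Z(q_n,e_n)$. When II answers $k_n$, choose $r\leq q_n$ forcing $k_n\notin\dot X[\dot x+\gamma]$ for all $\gamma\subseteq e_n$. Obtain $q_{n+1}\leq q_n$ by removing $e_n$ from the domain of $r$. If a generic $x$ extends $q_{n+1}$, then $x+\gamma$ extends $r$ for some $\gamma\subseteq e_n$. Hence $q_{n+1}$ forces $k_n\notin\dot X$.

Choose the sets $e_{n+1}\supseteq e_n$ by bookkeeping, so that $\bigcup_ne_n$ has infinitely many points in every column met by the domain of some $q_n$. Then $\bigcup_nq_n$ is a condition. In a play won by II it forces that $\dot X$ is null, a contradiction.
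\end{proof}

A subalgebra is \emph{regular} if its maximal antichains remain maximal in the larger algebra. Equivalently, no nonzero element of the larger algebra is disjoint from all members of a dense subset of the subalgebra. This property is absolute. Call a continuous increasing chain $\langle\A_\eta\rangle$ of Boolean algebras a \emph{Cohen chain} if each $\A_\eta$ is regular in $\A_{\eta+1}$, and $\A_\eta$ together with a countable set generates a dense subalgebra of $\A_{\eta+1}$. Let $\mathbb C_\kappa$ be the completion of the free algebra on $\kappa$ generators.

\begin{fact}[Koppelberg \cite{Ko}, see {\cite[Theorem 0.3]{KS}}]\label{koppelberg}
If $\B$ is the union of a Cohen chain starting with a countable algebra, then the completion of $\B$ is a product of at most countably many algebras $\mathbb C_\kappa$, with each $\kappa$ zero or infinite.
\end{fact}

The next argument is analogous to the way in which minimal dynamical systems give rise to Cohen algebras, see Balcar and B\l aszczyk \cite{BB}.

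\begin{lemma}\label{chain}
Let $\F\in V$ be Ramsey and let $x$ be $\mathbb V_\lambda$-generic. In $V[x]$ there is a Cohen chain from $\B(\F)^V$ to $\B(\F)^{V[x]}$.
\end{lemma}

\begin{proof}
By properness every subset of $\omega$ in $V[x]$ has the form $\Phi(x\res s)$, where $s\in V$ is countable and $\Phi\colon2^s\to P(\omega)$ is a Borel map coded in $V$. List all such pairs in $V$ as $(s_\zeta,\Phi_\zeta)$ for $\zeta<\rho$. For $\eta\leq\rho$ let $\A_\eta$ be generated by $\B(\F)^V$ and the classes of the sets $\Phi_\zeta((x+\gamma)\res s_\zeta)$, where $\zeta<\eta$ and $\gamma$ is finite. This chain is continuous, and each step adds countably many generators. Moreover, $\A_\eta$ is the same algebra whether it is defined from $x$ or from some $x+\gamma$.

We show that $\A_\eta$ is regular in $\B(\F)^{V[x]}$, and hence in $\A_{\eta+1}$. Otherwise some $q$ forces that $\dot X$ is positive and that the elements of $\A_\eta$ disjoint from $\dot X$ are dense in $\A_\eta$. Take $r$, $e$ and $Z$ from Lemma \ref{flips}, and a generic $x$ extending $r$. For each $\gamma\subseteq e$ the generic $x+\gamma$ extends $q$. So the nonzero elements of $\A_\eta$ disjoint from $\dot X[x+\gamma]$ form a dense open set. Intersecting these finitely many sets, we find a nonzero element below $Z$ which is disjoint from $\dot X[x+\gamma]$ for all $\gamma\subseteq e$. This contradicts the choice of $Z$.
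\end{proof}

\begin{theorem}\label{silver}
Assume $\mathsf{GCH}$ and let $\U$ be a Ramsey ultrafilter. Force with the countable support iteration of Silver forcing of length $\omega_2$, or with $\mathbb V_\lambda$ for a regular $\lambda\geq\aleph_2$. In the extension, $\U$ generates the density filter of a selective independent family of size $\cc$.
\end{theorem}

\begin{proof}
Let $\B$ be $\B(\U)$ as computed in the extension. It is the union of a Cohen chain starting with $\B(\U)^V=\{0,1\}$. For the product this is Lemma \ref{chain}. For the iteration, concatenate the chains given by that lemma for the individual steps. At a limit $\delta$ insert one more step, from $\bigcup_{\alpha<\delta}\B(\U)^{V_\alpha}$ to $\B(\U)^{V_\delta}$. This step is allowed because the former algebra is dense in the latter, by Corollary \ref{iteration}(3).

In both models any fewer than $\cc$ infinite sets are split by a single set. Indeed, if $y$ is a Silver real added at a later stage, or at a coordinate on which the sets do not depend, then by genericity $\{k\mid y(0)+\dots+y(k)\text{ is odd}\}$ splits them. Now let $X$ be positive and let $\mathcal D$ be a family of fewer than $\cc$ positive sets. Take $Y$ splitting all $Z\cap A$ with $Z\in\mathcal D$ and $A\in\U\cap V$. One of $X\cap Y$ and $X\setminus Y$ is positive, and neither contains a member of $\mathcal D$ modulo $\U$. So $\B$ has density $\cc$ below every nonzero element. By Fact \ref{koppelberg} its completion is a product of at most countably many copies of $\mathbb C_\cc$, and hence is isomorphic to $\mathbb C_\cc$.

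In particular $\B$ is ccc, and this implies that it is already complete. To see this, let $\mathcal X\subseteq\B$. Take a maximal antichain each of whose members is either below an element of $\mathcal X$ or disjoint from all of them. Being countable, it can be represented by pairwise disjoint subsets of $\omega$. The union of the representatives of the first kind is the supremum of $\mathcal X$.

Thus $\U$ is a Ramsey filter of type $\cc$, and Lemma \ref{realize}(2) applies.
\end{proof}

\subsection{The Random Model}

The following extends Kunen's argument that the random model has no Ramsey ultrafilters \cite{Ku}.

\begin{theorem}\label{random}
After adding at least $\aleph_2$ random reals to a model of $\CH$ with the measure algebra, there are no selective independent families.
\end{theorem}

\begin{proof}
Suppose $\I$ is selective and let $\HH=\fil(\I)$. For each increasing $f\in V$ choose an $f$-sparse $A_f\in\HH$. These sets all lie in an extension $V'$ of $V$ by $\aleph_1$ of the random reals. The final model is a measure algebra extension of $V'$, and we write $\mu$ for the measure. Let $r_k\in2^\omega$, $k<\omega$, be the reals at countably many of the remaining coordinates. For $t\in2^{<\omega}$ put $R_t=\{k\mid t\subseteq r_k\}$.

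By the ccc there is a countably infinite $\I_0\subseteq\I$ such that in $\B(\HH)$ each $R_t$ is a supremum of Boolean combinations of $\I_0$. List $\FF(\I_0)$ as $\langle h_i\mid i<\omega\rangle$. For all $n$ and $i$ choose $t(n,i)$ of length $n+i+1$ such that $R_{t(n,i)}\cap\I^{h_i}$ is positive. If $h\in\FF(\I)$ and $h\res\I_0=h_i$, then $R_{t(n,i)}\cap\I^h$ is positive too, by independence and the choice of $\I_0$. So for each $n$ the sets $R_{t(n,i)}$ are predense in $\B(\HH)$. Consequently, for any numbers $m(n,i)$,
\[
X_n=\bigcup_{i<\omega}\bigl(R_{t(n,i)}\setminus m(n,i)\bigr)\in\HH.
\]

In $V'$ take names $\dot t(n,i)$ which are forced to have length $n+i+1$. Every event can be approximated in measure by events depending on finitely many coordinates. Therefore $\mu(\dot t(n,i)\subseteq\dot r_k)$ tends to $2^{-n-i-1}$ as $k\to\infty$. Choose $m(n,i)$ so that this measure is at most $2^{-n-i}$ for all $k\geq m(n,i)$. Then $\mu(k\in\dot X_n)\leq2^{1-n}$ for all $k$ and $n$.

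In the final model pick $A\in\HH$ and an increasing $f\in V$ with $A\setminus f(n)\subseteq X_n$ for all $n$. Let $k_0<k_1<\cdots$ enumerate $A_f$, so that $k_{n+1}>f(n)$. This sequence is in $V'$. By the Borel--Cantelli lemma, $k_{n+1}\in X_n$ for only finitely many $n$. So $A\cap A_f$ is finite, a contradiction.
\end{proof}

\subsection{The Cohen Model and Mathias Iterations}

Questions 2 and 3 of \cite{FS2} ask whether the Cohen model has a selective independent family, and whether the Mathias iteration of that paper can produce a family whose filter is not a $Q$-filter. Both are much easier than the problems above. The first is answered by the method of Perron \cite{Pe}, who proved the corresponding statements for a different notion of selectivity and for the $Q$-property alone.

\begin{proposition}
If $\mathrm{cov}(\mathcal M)=\cc$, and so in particular in the Cohen model, every independent family of size less than $\cc$ extends to a selective one.
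\end{proposition}

\begin{proof}
We use Martin's axiom for countable posets. Let $\I$ be independent of size less than $\cc$, and call $Y$ \emph{large} if it meets every $\I^h$ in an infinite set. If $Y$ is large, adding countably many sufficiently generic subsets of $Y$ to $\I$ gives an independent family with $Y$ in its density filter. We use this for two kinds of task.

Given $X$ and $h$, either $X\cap\I^{h'}$ is finite for some $h'\supseteq h$, or $Y=X\cup(\omega\setminus\I^h)$ is large. In the second case, putting $Y$ into the density filter yields $h'\supseteq h$ whose Boolean combination is almost contained in $X$.

Given an increasing $f$ and sets $A_n\in\fil(\I)$, consider the finite $f$-sparse sets whose $n$-th element lies in $\bigcap_{i\leq n}A_i$ for each $n$, ordered by end-extension. A sufficiently generic filter gives a large $f$-sparse pseudointersection of the $A_n$, which we put into the density filter.

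Now perform a recursion of length $\cc$ in which every task is listed cofinally often. Each member of the final density filter is already in the density filter of a countable subfamily (see \cite[Section 2]{FS2}), and $\mathrm{cf}(\cc)>\omega$. So all tasks are met.
\end{proof}

For the other question recall the construction of \cite{FS2}. It is a finite support iteration whose length has uncountable cofinality. At stage $\alpha$ one picks a \emph{diagonalization filter} $\F_\alpha$, that is, a filter maximal among those whose members meet every $\I_\alpha^h$ in an infinite set. One then adds a Mathias real $m_\alpha$ for $\F_\alpha$ to the current family $\I_\alpha$. The final family is densely maximal, and its density filter is its only diagonalization filter.

\begin{proposition}
The filters $\F_\alpha$ can be chosen so that the final density filter is not a $Q$-filter.
\end{proposition}

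\begin{proof}
Start with a family having no Boolean combination in $\Sum$, and maintain this property. At stage $\alpha$ it allows us to choose $\F_\alpha$ extending the filter dual to $\Sum$, as computed at that stage. Then $A\cap\I_\alpha^h\notin\Sum$ for all $A\in\F_\alpha$ and all $h$. By genericity neither $\I_\alpha^h\cap m_\alpha$ nor $\I_\alpha^h\setminus m_\alpha$ is in $\Sum$, so the induction continues. Each $E\in\Sum$ of the final model appears by some stage $\alpha$ and is then almost disjoint from $m_\alpha$. Thus the final density filter is disjoint from $\Sum$, whereas every $Q$-filter meets $\Sum$.
\end{proof}

\section{Conclusion and Open Questions}

The restriction to $\cc=\aleph_2$ in Theorem \ref{main} comes from the use of countable support. Theorem \ref{silver} shows that a Ramsey filter with $\aleph_1$ generators can have arbitrarily large type, but we do not know how to destroy the unwanted filters in that setting while keeping $\mfi$ small.

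\begin{question}
Which sets of cardinals can be the set of sizes of selective independent families when $\cc>\aleph_2$?
\end{question}

Our witness to $\mfi=\aleph_1$ gives up the $Q$-property, but its preservation depends on the $P$-property.

\begin{question}
Does $\mfi=\aleph_1$ imply that some densely maximal independent family has a $P$-filter as its density filter?
\end{question}

Finally, selectivity matters mainly as a source of indestructibility, and Proposition \ref{witness} shows that it is not the only source.

\begin{question}
Does $\mathsf{ZFC}$ prove that there is a maximal independent family which remains maximal after adding a Sacks real?
\end{question}

\end{document}
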